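# First-order quantum nonlinearity in superfluid thin films tuned to an octave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the single-phonon frequency shift of a confined superfluid film, so far predicted to be quadratic in the zero-point amplitude, can be made linear in it. We quantize the surface waves with the van der Waals, convective and capillary terms all retained. For a disk, we find in closed form a film thickness that places the second radial mode exactly an octave above the first. The shift then exceeds the Duffing prediction for the same film by a factor of 240 at 56 nm radius, and by $10^4$ at 1 µm. The quality factor needed to resolve single phonons falls from $9\times10^5$ to about $10^4$, close to that measured in superfluid phononic crystals. A rectangular resonator gives 35 kHz at 1.4 GHz, forty times the largest shift previously tabulated for such films. We also show that the linear scaling is optimal for a stable film, and we bound its coefficient.

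## INTRODUCTION

A mechanical resonator can serve as a qubit when one phonon moves its resonance by more than a linewidth. Large shifts have so far come from a second system. Coupling to a transmon has produced 17 kHz [1], and coupling to a double quantum dot has produced megahertz shifts [2]. An atomic-force tip [3] and a superfluid weak link [4] have also been proposed. Nonlinearities that belong to the vibrating medium need no such element, but they are weaker. Recent nanotube measurements extrapolate to between 0.9 and about 6 kHz for lengths of 100 to 60 nm [5].

Sfendla *et al.* [6] identified third sound, the surface wave of a superfluid helium film, as a strongly nonlinear medium. They projected the van der Waals energy onto one mode and obtained a Duffing shift of order $\epsilon^2\Omega$. Here $\Omega$ is the mode frequency, and $\epsilon$, the ratio of zero-point amplitude to film thickness, is of order $10^{-4}$ or less. Their phononic-crystal design has a shift of 35 Hz and requires a quality factor $Q=9\times10^5$. Their largest tabulated shift is 800 Hz.

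Such cavities have since been built, with $Q$ up to 7400 and estimated shifts below 0.1 Hz [7]. Classical nonlinear third sound has also been observed on a chip [8]. To our knowledge, the theory of Ref. [6] remains the best available for the single-phonon regime.

Here we obtain a shift of order $\epsilon\Omega$ by tuning a second mode of the same film to $2\Omega$. The underlying mechanism is known. It is the Fermi resonance of molecules [9], which has been proposed for photon blockade [10,11] and realized with trapped ions [12]. Its classical analog occurs in water waves [13–15], and classical nonlinear shifts of third sound were studied in Refs. [16,17].

Our contribution is to show that a superfluid film has this resonance and to calculate its single-phonon strength. We derive the coupling for any resonator shape and any ratio of thickness to wavelength. We then solve the resonance condition for disks and rectangles, check that other modes do not interfere, and bound what other designs can achieve. All numbers are evaluated from closed-form expressions.

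## RESULTS

### The anharmonic film Hamiltonian

We consider an incompressible superfluid of density $\rho$, surface tension $\sigma$ and mean thickness $d$, on a flat region of area $A$. As in Ref. [6], the normal fraction is neglected and no fluid crosses the boundary. With surface displacement $\eta$ and velocity potential $\Phi$, the energy is

$$
H=\frac{\rho}{2}\int|\nabla\Phi|^2\,dV+\int\left[\frac{\rho\,a_{\rm vdw}}{2(d+\eta)^2}+\sigma\sqrt{1+|\nabla\eta|^2}\right]dA, \tag{1}
$$

where $a_{\rm vdw}$ is the van der Waals coefficient. The momentum conjugate to $\eta$ is $\rho\psi$, with $\psi$ the value of $\Phi$ on the surface [18].

We expand both fields in the nonconstant solutions of $-\nabla^2u_n=k_n^2u_n$ that have zero normal derivative on the boundary. Angle brackets denote area averages, and $\langle u_n^2\rangle=1$. The quadratic part of Eq. (1) gives the frequencies and zero-point amplitudes

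$$
\Omega_n^2=G_nf_n,\qquad x_n^2=\frac{\hbar G_n}{2\rho A\Omega_n}, \tag{2}
$$

where $G_n=k_n\tanh k_nd$, $f_n=f+\sigma k_n^2/\rho$ and $f=3a_{\rm vdw}/d^4$. The cubic part is (Supplementary Section I)

$$
H_3=\frac{\rho}{2}\int\eta\left[|\nabla\psi|^2-(G\psi)^2\right]dA-\frac{2\rho f}{3d}\int\eta^3\,dA, \tag{3}
$$

with $Gu_n=G_nu_n$. The first integral is the convective nonlinearity. It is absent from Ref. [6], although it is comparable to the second.

We call the qubit mode $a$ and describe it by

$$
\epsilon=\frac{x_a}{d},\qquad y=k_ad,\qquad B=\frac{\sigma k_a^2}{\rho f}=\frac{y^2d^2}{\lambda^2},\qquad \gamma=\frac1{1+B},
$$

where $\lambda=\sqrt{3\rho a_{\rm vdw}/\sigma}$. We also need the moments $m_p=\langle u_a^p\rangle$ and the overlaps $C_n=\langle u_a^2u_n\rangle$. The theory is an expansion in $\epsilon$. As usual in quantum hydrodynamics, the modes are cut off at short wavelengths and the material constants take their measured values.

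### Single-phonon transitions at an octave resonance

Suppose that a mode $b$ has a small detuning $\Delta=\Omega_b-2\Omega_a$. We write

$$
C=C_b,\qquad r=\frac{k_b}{k_a},\qquad \tau=\frac{G_b}{G_a}=\frac{r\tanh ry}{\tanh y}.
$$

The remaining *spectator* modes are taken to be empty. We call the resonance *isolated* if every other process by which $H_3$ splits an $a$ or $b$ phonon in two, or merges two $a$ phonons, is detuned by much more than its coupling rate. Degenerate perturbation theory then gives, to first order in $\epsilon$,

$$
H/\hbar=\Omega_aa^\dagger a+\Omega_bb^\dagger b+g\,(b^\dagger a^2+a^{\dagger2}b). \tag{4}
$$

Supplementary Section I shows that $g=-\tfrac14C\Lambda\sqrt{\tau/2}\;\epsilon\Omega_a$, where

$$
\Lambda=4\gamma-\left(\frac{r^2}{2}-1\right)y\coth y-2ry\coth ry+3y\tanh y. \tag{5}
$$

The first term comes from the van der Waals force and the others from convection.

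The coupling does not affect the states $|n_a,n_b\rangle=|0,0\rangle$ and $|1,0\rangle$. It connects $|2,0\rangle$ to $|0,1\rangle$ with matrix element $\sqrt2\,g$. The first phonon is therefore absorbed at $\Omega_a$, and the second at

$$
\Omega_\pm=\Omega_a+\frac{\Delta}{2}\pm\sqrt{\frac{\Delta^2}{4}+2g^2}. \tag{6}
$$

At $\Delta=0$, both lines are displaced from $\Omega_a$ by

$$
\boxed{\;\delta\Omega=\sqrt2\,|g|=\tfrac14\,|C\Lambda|\sqrt{\tau}\;\epsilon\,\Omega_a\;} \tag{7}
$$

with corrections of order $\epsilon^2\Omega_a$. This is our main result. We next show that the resonance can be reached, that it is isolated, and that $C\Lambda$ is of order one.

### Octave resonance in a disk

Let $a$ and $b$ be the first two rotationally invariant modes of a disk of radius $R$. Then $k_aR=\zeta=3.8317$ and $k_bR=7.0156$, so $r=1.8309$. Without dispersion, the pair falls short of an octave. Surface tension stiffens the shorter wave more, and its relative importance grows with $d$.

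By Eq. (2), the condition $\Omega_b=2\Omega_a$ reads $\tau(1+r^2B)=4(1+B)$. It has the exact parametric solution

$$
B=\frac{4-\tau(y)}{r^2\tau(y)-4},\qquad d=\frac{\lambda\sqrt B}{y},\qquad R=\frac{\zeta\lambda\sqrt B}{y^2}. \tag{8}
$$

As $y$ increases, $\tau$ decreases from $r^2$ to $r$. Since $r^2<4<r^3$, $B$ stays between two positive constants. Hence $R(y)$ takes every positive value, and **every disk has a resonant thickness**. We use the range $y\le0.3$ and $d\le30$ nm, which on silica covers radii from about 30 nm to 6 µm.

Two sum rules confine the overlap to $0.783<C^2<0.787$ (Supplementary Section II). Every competing process is detuned by at least $0.05\,\Omega_a$ throughout this range (Supplementary Section III), so the resonance is isolated.

For $y\ll1$ we have $B=0.0895$ and $\Lambda=4\gamma-1-r^2/2=0.995$. Equations (7) and (8) become

$$
d=0.279\sqrt{\lambda R},\qquad \delta\Omega=0.40\,\epsilon\,\Omega_a. \tag{9}
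$$

In our notation, the shift derived in Ref. [6] for the same mode is

$$
\delta\Omega_{\rm D}=\left(5m_4-\tfrac{20}{3}m_3^2\right)\epsilon^2\Omega_a=7.7\,\epsilon^2\Omega_a. \tag{10}
$$

The product $\epsilon^2\Omega_a=\hbar k_a^2/2\rho Ad$ does not depend on $\sigma$, so the two results can be compared directly. The gain is $0.05/\epsilon$. The scaling with size changes from $R^{-4}d^{-1}$ to $R^{-5/2}d^{-5/4}$, with $d$ set by Eq. (9).

### Octave resonance in a rectangle

A rectangle allows the thickness and frequency to be chosen independently. From Eq. (2), $\Omega(2k_a)>2\Omega(k_a)$ is equivalent to $B(3-\tanh^2y)>\tanh^2y$. This holds for every $k_a$ once $d\ge\lambda/\sqrt2$, which is 1.3 nm on silica. Since $\Omega(k)$ is increasing, there is then a unique $r$ between 1 and 2 with $\Omega(rk_a)=2\Omega(k_a)$.

For positive integers $M$ and $N$, choose the sides

$$
L_1=\frac{2\pi M}{rk_a},\qquad L_2=\frac{\pi N}{k_a\sqrt{1-r^2/4}}. \tag{11}
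$$

In coordinates $X_1,X_2$, the modes

$$
u_a=2\cos\frac{M\pi X_1}{L_1}\cos\frac{N\pi X_2}{L_2},\qquad u_b=\sqrt2\cos\frac{2M\pi X_1}{L_1}
$$

are exactly an octave apart, with $C=1/\sqrt2$. At fixed thickness and frequency, the shift falls as $A^{-1/2}$ for as long as the resonance stays isolated. A Duffing shift falls as $A^{-1}$.

As an example, we match the area, thickness and wavenumber of the 800 Hz design in Ref. [6], which has $R=100$ nm, $d=5$ nm and $y=1.61$. This gives $B=19.90$, $r=1.5673$, $\tau=1.676$ and $\Lambda=-0.860$. The choice $(M,N)=(5,32)$ yields a 62 nm by 503 nm rectangle with $\delta\Omega/2\pi=35$ kHz. The nearest competing process is detuned by about $60\,\delta\Omega$ (Supplementary Section III). The mode lies at 1.41 GHz, so its thermal occupation at 10 mK is $10^{-3}$.

### The shift away from resonance, and an upper bound

Away from all resonances, the shift is of order $\epsilon^2$. For $y\ll1$, its complete value at that order is (Supplementary Section IV)

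$$
K=\frac{\epsilon^2\Omega_a}{4}\sum_nC_n^2s_n\left[15\gamma-1+\frac{(4\gamma-1-s_n/2)^2}{4-w_n^2}-\frac{2(4\gamma-1+s_n/2)^2}{w_n^2}\right]. \tag{12}
$$

Here $s_n=k_n^2/k_a^2$ and $w_n=\Omega_n/\Omega_a$, and the sum includes $n=a$. The pole at $w_b=2$ equals $-2g^2/\Delta$, in agreement with Eq. (6).

For the disk without surface tension, the two dominant terms give $K\simeq0.8\,\epsilon^2\Omega_a$. This is about ten times smaller than Eq. (10), because convection and virtual excitation of other modes enter at the same order as the Duffing term. We nevertheless use the larger, published value as our benchmark.

The exponent in Eq. (7) is optimal. At fixed shape, $y$ and $B$, the ratio $H/\hbar\Omega_a$ is a harmonic Hamiltonian plus a power series that begins at order $\epsilon$. No level can therefore shift at lower order. This argument does not cover a film driven towards an instability, where the harmonic part degenerates.

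The coefficient is also bounded. For $y\ll1$, an isolated octave resonance in a resonator of any shape obeys (Supplementary Section II)

$$
C^2\le m_4-1-m_3^2,\qquad \delta\Omega\le\sqrt{\frac{m_4-1-m_3^2}{2}}\;\epsilon\,\Omega_a. \tag{13}
$$

The disk attains more than 99.8% of the first bound and 64% of the second.

### Driven and damped response

We add to Eq. (4) energy damping rates $\Gamma_j=\Omega_j/Q_j$ and thermal occupations $\bar n_j$. Supplementary Section V derives the following three properties at $\Delta=0$.

First, the second mode adds little linewidth. For $Q_a=Q_b$, each resolved line $\Omega_\pm$ has width $\Gamma_a(3+6\bar n_a+6\bar n_b)$. This is at most $9/8$ of the corresponding Duffing width $\Gamma_a(3+8\bar n_a)$. We can therefore keep the criterion $\Gamma_a<\delta\Omega$ of Ref. [6], and define the threshold quality factor $Q_*=\Omega_a/\delta\Omega$.

Second, a weak resonant drive at zero temperature gives the phonon correlation

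$$
g^{(2)}(0)=\left(1+\frac{Q_aQ_b}{Q_*^2}\right)^{-2}. \tag{14}
$$

This is the blockade known from doubly resonant optical cavities [11]. Only the product of the two quality factors matters.

Third, the film can be driven as a two-level system. Without damping, a $\pi$ pulse of Rabi frequency $\Omega_R$ takes the ground state of Eq. (4) to $|1,0\rangle$ with error probability at most $3.4\,(\Omega_R/\delta\Omega)^2$. This bound involves no truncation in phonon number.

### Requirements for the single-phonon regime

Table 1 evaluates Eqs. (2), (5) and (7). We use $\sigma=3.54\times10^{-4}$ N/m [19] and the constants of Ref. [6]. These are $\rho=145$ kg/m³, and $a_{\rm vdw}=2.65\times10^{-24}$ m⁵/s² for silica or $3.5\times10^{-24}$ m⁵/s² for silicon. They give $\lambda=1.805$ nm and 2.074 nm respectively.

| Resonator | $y$ | $d$ (nm) | $\Omega_a/2\pi$ | $\epsilon$ | $\delta\Omega/2\pi$ | Ref. [6] | $Q_*$ |
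|---|---|---|---|---|---|---|---|
| Silica disk, $R=1$ µm | 0.0456 | 11.9 | 1.38 MHz | $4.1\times10^{-6}$ | **2.3 Hz** | 0.18 mHz | $6.1\times10^5$ |
| Silica disk, $R=100$ nm | 0.148 | 3.86 | 75 MHz | $9.6\times10^{-5}$ | **2.8 kHz** | 5.4 Hz | $2.7\times10^4$ |
| Silicon disk, $R=56$ nm | 0.218 | 3.18 | 206 MHz | $2.0\times10^{-4}$ | **16 kHz** | 67 Hz | $1.3\times10^4$ |
| Silica rectangle | 1.61 | 5 | 1.41 GHz | $1.2\times10^{-4}$ | **35 kHz** | 800 Hz | $4.1\times10^4$ |

**Table 1.** Single-phonon shifts at resonance. For the disks, the benchmark is Eq. (10) at the same $R$ and $d$. For the rectangle, it is the disk of equal area, thickness and wavenumber.

The 56 nm disk has the radius of the cavity designed in Ref. [6], whose quoted threshold is 70 times higher. With $Q_a=Q_b=7400$, the best value measured in Ref. [7], Eq. (14) gives $g^{(2)}(0)=0.57$. A quarter of this disk retains both modes and has no new spectators. It has twice the shift, and $Q_*=6.5\times10^3$.

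The gain can instead be spent on size. The 1 µm disk holds $8\times10^8$ atoms, over 300 times more than the cavity of Ref. [6], and still has a lower threshold. Like that cavity, all three disks need cooling below refrigerator temperatures to start in the ground state.

The film must also be tuned. For a disk with $y\ll1$, Eq. (2) gives

$$
\frac{\partial\ln(\Omega_b/\Omega_a)}{\partial\ln d}=\frac{2}{1+B}-\frac{2}{1+r^2B}=0.30. \tag{15}
$$

The slope is nonzero, so a change in thickness can correct small errors in shape or material constants. By Eq. (6), the smaller of the two shifts stays above half its peak value for $|\Delta|\le1.5\,\delta\Omega$. This corresponds to $|\delta d/d|\lesssim\epsilon$, or 0.4 pm in mean thickness for $R=100$ nm. It is about three times looser than the stability needed to hold $\Omega_a$ within one linewidth at $Q=Q_*$.

Two idealizations deserve an estimate. The first is that the whole film flows. An immobile layer of thickness $d_0$ reduces the flow depth in $G_n$ to $h=d-d_0$. For $y\ll1$, this changes $\Lambda$ to $4\gamma-(1+r^2/2)\,d/h$ and multiplies $\epsilon\Omega_a$ by $(h/d)^{3/4}$. One atomic layer, $d_0=0.36$ nm, lowers the three disk shifts by about 10%, 33% and 40%.

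The second is the use of the bulk surface tension. Measurements at millimeter wavelengths suggested much weaker capillary dispersion in thin films [16]. By Eq. (9), a smaller $\sigma$ moves the resonance to a thicker film and reduces the shift only as $\sigma^{5/16}$. Equation (7) also holds at $\sigma=0$. In that case, the lowest mode of a half-disk and its first rotationally invariant mode are an octave apart at $d/R=0.152$, as for gravity waves [14].

## DISCUSSION

We have shown that an octave resonance raises the single-phonon shift of a superfluid film from order $\epsilon^2\Omega$ to order $\epsilon\Omega$. The resonance needs no added nonlinear element, and in a disk it is reached by adjusting the amount of helium. The predicted shifts are 40 to $10^4$ times those of Ref. [6] for comparable films. The two largest also exceed the extrapolated intrinsic shifts of nanotubes [5]. They remain below the megahertz values obtained or proposed with an external element [2,3].

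These results hold within ideal hydrodynamics with reflecting boundaries. We have not calculated dissipation, and it is not known whether the quality factors of Ref. [7] persist at these sizes and frequencies. A phononic crystal would also need to confine both modes. If it does, the required quality factor is within a factor of a few of what has been measured, where previously it was a hundred times larger.

# Supplementary Information

## I. The three-phonon coupling

In a flat film, the potential with surface value $u_n$ is $u_n\cosh k_nz/\cosh k_nd$. The vertical velocity at the surface is therefore $G\psi$.

In a deformed film, $\Phi=\psi-\eta G\psi$ on the plane $z=d$, to second order. To third order, the kinetic energy below this plane is $\frac\rho2\int[\psi G\psi-2\eta(G\psi)^2]\,dA$. The layer between the plane and the surface adds $\frac\rho2\int\eta[|\nabla\psi|^2+(G\psi)^2]\,dA$.

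The van der Waals energy per unit area expands as

$$
\rho f\left(\frac{\eta^2}{2}-\frac{2\eta^3}{3d}+\frac{5\eta^4}{6d^2}-\dots\right),
$$

apart from a constant and a linear term that integrates to zero. The capillary energy has no cubic term. Collecting the cubic terms gives Eq. (3).

Write $\eta=\sum q_nu_n$ and $\psi=\sum\psi_nu_n$. Integrating $u_l\nabla^2(u_mu_n)$ by parts gives

$$
\langle u_l\nabla u_m\cdot\nabla u_n\rangle=\tfrac12(k_m^2+k_n^2-k_l^2)\langle u_lu_mu_n\rangle.
$$

The part of $H_3$ that is quadratic in mode $a$ and linear in a mode $n\ne a$ is thus

$$
H_3^{(n)}=\frac{\rho AC_n}{2}\left[\left(k_a^2-\tfrac12k_n^2-G_a^2\right)q_n\psi_a^2+\left(k_n^2-2G_aG_n\right)q_a\psi_a\psi_n-\frac{4f}{d}q_a^2q_n\right]. \tag{S1}
$$

We quantize with symmetric ordering, setting

$$
q_n=x_n(c_n+c_n^\dagger),\qquad \psi_n=-iv_nx_n(c_n-c_n^\dagger),\qquad v_n=\Omega_n/G_n,
$$

where $c_a=a$ and $c_b=b$. Equation (2) ensures that $[q_n,\rho A\psi_n]=i\hbar$.

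We have $v_a^2=f_a/G_a$ and, at resonance, $v_av_b=2f_a/G_b$. The coefficient of $b^\dagger a^2$ is therefore

$$
\hbar g=\frac{\rho AC}{2}x_a^2x_bf_a\left[\frac{k_b^2/2-k_a^2}{G_a}+\frac{2k_b^2}{G_b}-3G_a-\frac{4\gamma}{d}\right].
$$

The bracket equals $-\Lambda/d$. Substituting $\rho Af_ax_a^2=\hbar\Omega_a/2$ and $x_b=x_a\sqrt{\tau/2}$ gives the value of $g$ in the main text.

## II. Sum rules and bounds

The function $u_a^2$ has component 1 along the constant and $m_3$ along $u_a$. Integration by parts gives

$$
\langle|\nabla u_a^2|^2\rangle=\tfrac43\langle\nabla u_a^3\cdot\nabla u_a\rangle=\tfrac43k_a^2m_4.
$$

Parseval's identity for $u_a^2$ and for its gradient then yields

$$
S_0=\sum_{n\ne a}C_n^2=m_4-1-m_3^2,\qquad S_1=\sum_{n\ne a}s_nC_n^2=\tfrac43m_4-m_3^2. \tag{S2}
$$

**The disk overlap.** Only rotationally invariant modes contribute. Mode $b$ has $s_b=3.3523$, and all higher ones have $s_n\ge s'=7.0494$.

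Every term of $\sum_{n\neq a}(3s_n-4)C_n^2=3S_1-4S_0=4+m_3^2$ is nonnegative. In addition, $S_1\ge s_bC^2+s'(S_0-C^2)$. Hence

$$
\frac{s'S_0-S_1}{s'-s_b}\le C^2\le\frac{4+m_3^2}{3s_b-4}. \tag{S3}
$$

Reference [6] tabulates the Bessel integrals $m_3/2=-0.437$ and $m_4/2=1.28$. Allowing for rounding, $m_3^2\le0.7657$ and $m_4\ge2.55$. Equation (S3) then gives $0.783<C^2<0.787$.

The modes above $b$ therefore contribute less than 0.024 to $\sum(3s_n-4)C_n^2$. They carry less than 0.2% of $S_0$, and less than 0.3% of the weights $C_n^2s_n$ in Eq. (12).

**The general bound.** The first inequality in Eq. (13) is $C^2\le S_0$. If several modes share the frequency $2\Omega_a$, only one combination of them couples to $a^2$, and the inequality applies to that combination.

For $y\ll1$, put $s=r^2=\tau$. Resonance requires $\gamma=(s^2-4)/[s(s-1)]$ with $2<s\le4$. On this interval $(s-2)/2\le\gamma\le1$, so

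$$
\tfrac32s-5\le\Lambda\le3-\tfrac12s.
$$

Both $(5-\tfrac32s)\sqrt s$ and $(3-\tfrac12s)\sqrt s$ decrease from the value $2\sqrt2$ at $s=2$. Thus $|\Lambda|\sqrt\tau\le2\sqrt2$, and Eq. (7) gives the second inequality.

## III. Isolation of the resonance

A cubic term can conserve energy only by splitting one phonon or merging two. We must show that no coupled pair of modes, other than $aa$, has $w_l+w_n$ near 1 or 2. We must also show that no mode coupled to $aa$, other than $b$, has $w_n$ near 2.

With $t=k/k_a$ and $T(z)=\tanh z/z$, Eq. (2) gives

$$
w^2=t^2\,\frac{1+Bt^2}{1+B}\,\frac{T(ty)}{T(y)}. \tag{S4}
$$

**Disk.** For $y\le0.3$, Eq. (8) gives $0.089<B<0.132$. The function $T$ is decreasing and satisfies $1-z^2/3\le T\le1$. These facts bound the frequencies of the modes with azimuthal and radial numbers $(\mu,\nu)$:

| Mode | (1,1) | (2,1) | (3,1) | (1,2) |
|---|---|---|---|---|
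| $t$ | 0.4805 | 0.7971 | 1.0964 | 1.3914 |
| $w$ | 0.458–0.473 | 0.77–0.80 | above 1.08 | 1.40–1.47 |

A rotationally invariant mode couples only to pairs with equal $\mu$. The three lowest spectator pairs have

$$
2w_{11}<0.95,\qquad 1.54<2w_{21}<1.60,\qquad 1.85<w_{11}+w_{12}<1.95.
$$

Because $w$ increases with $t$, every other pair except $aa$ sums to more than 2.16. The next rotationally invariant mode after $b$ has $t=2.655$ and $w>2.6$. All competing detunings therefore exceed $0.05\,\Omega_a$.

**Rectangle.** Label the wavevectors $(i\pi/L_1,j\pi/L_2)$ by signed integers. For $(M,N)=(5,32)$,

$$
t^2=0.024563\,i^2+0.00037688\,j^2,\qquad w_{i,j}^2=\frac{t\,(1+19.900\,t^2)\tanh(1.61\,t)}{19.294}.
$$

Besides $b$, two $a$ phonons couple only to $(0,64)$ and $(10,64)$, which have $w=1.40$ and $2.89$. The pairs coupled to $b$ and to $a$ have the respective sums

$$
\Sigma_b=w_{i,j}+w_{10-i,j},\qquad \Sigma_a=w_{i,j}+w_{5-i,32-j}.
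$$

By symmetry, we need only $i\le5$ and $j\ge0$ for $\Sigma_b$, and $i\le2$ for $\Sigma_a$. At these parameters $w(t)$ is increasing and convex, so both sums are convex in $j$. It is enough to evaluate them on either side of each crossing:

| Sum | $i$ | $j$ | Values |
|---|---|---|---|
| $\Sigma_b$ | 1 | 18, 19 | 1.990, 2.015 |
| $\Sigma_b$ | 2 | 25, 26 | 1.993, 2.025 |
| $\Sigma_b$ | 3 | 29, 30 | 1.994, 2.030 |
| $\Sigma_b$ | 4 | 31, 32 | 1.988, 2.026 |
| $\Sigma_b$ | 5 | 31, 33 | 1.962, 2.039 |
| $\Sigma_a$ | 0 | −1, 1; 25, 26 | 1.025, 0.987; 0.9984, 1.015 |
| $\Sigma_a$ | 1 | −6, −5; 33, 34 | 1.024, 0.995; 0.978, 1.004 |
| $\Sigma_a$ | 2 | −7, −6; 37, 38 | 1.004, 0.974; 0.977, 1.006 |

The omitted point $(5,32)$ is the intended resonance, and $(0,0)$ is not a mode. For $i\le0$, $\Sigma_b\ge2+w_{0,1}>2.005$. For $i\le-1$, $\Sigma_a$ is smallest at $i=-1$, where its minimum is 1.15.

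The smallest detuning is thus $1.6\times10^{-3}\,\Omega_a$, compared with $\delta\Omega=2.5\times10^{-5}\,\Omega_a$. Other choices of $(M,N)$ can have accidental resonances and need their own check.

## IV. The second-order shift

For $y\ll1$, Eq. (S1) becomes

$$
\frac{H_3^{(n)}}{\hbar}=\xi_n\left[(P+w_n)c_n^\dagger a^2+(P-w_n)c_na^2+D(2a^\dagger a+1)c_n+\text{h.c.}\right],
$$

where

$$
P=\frac{s_n}{2}-1-4\gamma,\qquad D=1-\frac{s_n}{2}-4\gamma,\qquad \xi_n^2=\frac{\epsilon^2\Omega_a^2C_n^2s_n}{16w_n}.
$$

Its second-order contribution to $K=(E_2-2E_1+E_0)/\hbar$ is

$$
\begin{aligned}
K_n&=\frac{2\xi_n^2}{\Omega_a}\left[\frac{(P+w_n)^2}{2-w_n}-\frac{(P-w_n)^2}{2+w_n}-\frac{4D^2}{w_n}\right]\\
&=\frac{\epsilon^2\Omega_a}{4}C_n^2s_n\left[\frac{(P+2)^2}{4-w_n^2}-1-\frac{2D^2}{w_n^2}\right].
\end{aligned} \tag{S5}
$$

The part of $H_3$ that is cubic in mode $a$ is

$$
\tfrac14\hbar\Omega_a\epsilon\,m_3\,(p_3a^3+p_1aa^\dagger a+\text{h.c.}),\qquad p_3=-\tfrac12-\tfrac43\gamma,\qquad p_1=\tfrac12-4\gamma.
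$$

It contributes $-\tfrac38m_3^2(p_3^2+p_1^2)\,\epsilon^2\Omega_a$, which equals Eq. (S5) at $s_n=w_n=1$ and $C_n=m_3$. Cubic terms with fewer than two $a$ operators give energies at most linear in $a^\dagger a$, and these cancel in $K$.

At first order, the quartic van der Waals term adds $5\gamma m_4\epsilon^2\Omega_a$. The quartic kinetic and capillary terms are smaller by a factor of order $y^2$. By Eq. (S2), $m_4=\tfrac34\sum_nC_n^2s_n$ with $n=a$ included. Adding all the contributions gives Eq. (12).

There are two checks. Keeping only the van der Waals terms of mode $a$, with $\gamma=1$, returns Eq. (10). Also, a substrate potential proportional to $z^{-2}$ with $\sigma=0$ replaces $4\gamma$ by 3 and $15\gamma$ by 9. For a one-dimensional channel, where $s_n=w_n^2\to4$, the bracket in Eq. (12) then vanishes. This is required, because that fluid is a Chaplygin gas, whose one-dimensional motion is linear in Lagrangian coordinates.

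## V. Damping and driving

**Linewidths.** We use the standard thermal Lindblad terms for each mode. A Fock state $n_j$ is then left at the rate $\Gamma_j[(2\bar n_j+1)n_j+\bar n_j]$. The width of a resolved line is the sum of the rates of its two levels.

For the transition $|1,0\rangle\to(|2,0\rangle\pm|0,1\rangle)/\sqrt2$, the sum is $\Gamma_a(2+6\bar n_a)+\Gamma_b(\tfrac12+3\bar n_b)$. Equal quality factors give $\Gamma_b=2\Gamma_a$. The bound $9/8$ follows from $\bar n_b=\bar n_a^2/(2\bar n_a+1)\le\bar n_a/2$.

**Blockade.** In the rotating frame, with $\hbar=1$, the driven Hamiltonian is

$$
H'=g(b^\dagger a^2+a^{\dagger2}b)+F(a+a^\dagger),\qquad F=\Omega_R/2.
$$

At zero temperature and to leading order in $F$, the steady amplitudes of the states $|n_a,n_b\rangle$ obey

$$
\tfrac12\Gamma_a\alpha_{10}=-iF,\qquad \Gamma_a\alpha_{20}=-i\sqrt2\,(F\alpha_{10}+g\alpha_{01}),\qquad \tfrac12\Gamma_b\alpha_{01}=-i\sqrt2\,g\alpha_{20}.
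$$

Hence $g^{(2)}(0)=2|\alpha_{20}|^2/|\alpha_{10}|^4=(1+4g^2/\Gamma_a\Gamma_b)^{-2}$. With $\delta\Omega^2=2g^2$ and $\Omega_b=2\Omega_a$, this is Eq. (14).

**Pulse error.** Let $H_q=F(|0\rangle\langle1|+|1\rangle\langle0|)$ describe an ideal qubit, and put $\kappa=F/g$. Define

$$
W|0\rangle=|0,0\rangle,\qquad W|1\rangle=|1,0\rangle-\kappa|0,1\rangle.
$$

The amplitudes on $|2,0\rangle$ cancel in $H'W|1\rangle$, leaving

$$
(H'W-WH_q)|0\rangle=\kappa F|0,1\rangle,\qquad (H'W-WH_q)|1\rangle=-\kappa F|1,1\rangle.
$$

Duhamel's formula gives $\|e^{-iH't}W-We^{-iH_qt}\|\le|\kappa|Ft$. For a $\pi$ pulse, $Ft=\pi/2$. The final state is therefore within $|\kappa|(1+\pi/2)$ of $-i|1,0\rangle$ in norm. Since $\kappa^2=\Omega_R^2/2\delta\Omega^2$, the error probability is at most

$$
\tfrac12\left(1+\tfrac\pi2\right)^2\left(\frac{\Omega_R}{\delta\Omega}\right)^2<3.4\left(\frac{\Omega_R}{\delta\Omega}\right)^2.
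$$
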